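\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\xX}{\mathbf x}
\newcommand{\yY}{\mathbf y}
\newcommand{\zZ}{\mathbf z}
\newcommand{\pP}{\mathbf p}
\newcommand{\nN}{\mathbf n}
\newcommand{\hH}{\mathbf H}
\newcommand{\OO}{\mathbf 0}

\title[A Short Proof of Hausdorff Stability]{A Short Proof of the Hausdorff Stability of the Round Two-Sphere for the Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernstein and Wang that a closed surface in $\Real^3$ of almost minimal entropy is Hausdorff close to a round sphere. It needs neither the classification of self-shrinkers of low entropy nor a uniform bound on the speed of the flow. We also raise the exponent in the quantitative form of the theorem from $\frac18$ to $\frac12$, up to a logarithm.
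\end{abstract}

\maketitle

\section{Introduction}
In this note a \emph{closed surface} is a smooth, compact, connected surface without boundary, embedded in $\Real^3$. The \emph{Gaussian area} of a surface $\Sigma$ and its Colding-Minicozzi \emph{entropy} \cite{CM} are
$$
F[\Sigma]=\frac{1}{4\pi}\int_\Sigma e^{-\frac{|\xX|^2}{4}}\,d\mathcal H^2
\quad\mbox{and}\quad
\lambda[\Sigma]=\sup_{\rho>0,\ \yY\in\Real^3}F[\rho\Sigma+\yY].
$$

Bernstein and L. Wang \cite{BWSharp} proved a conjecture of Colding-Ilmanen-Minicozzi-White \cite{CIMW} by showing that round spheres have the least entropy among closed surfaces (see also \cite{KZ,Zhu}). In \cite{BW} they went on to prove that this inequality is stable. Our purpose is to give a simpler proof of that result.

\begin{thm}[{\cite[Theorem 1.1]{BW}}]\label{MainThm}
For every $\epsilon>0$ there is a $\delta>0$ with the following property. Each closed surface $\Sigma\subset\Real^3$ with $\lambda[\Sigma]<\lambda[\Sph^2]+\delta$ satisfies $\dist_H(\Sigma,\rho\Sph^2+\yY)<\rho\epsilon$ for some $\rho>0$ and $\yY\in\Real^3$.
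\end{thm}

The difficulty is that $\Sigma$ might have a long thin spike, which the mean curvature flow would erase almost at once. The earlier proofs exclude this by a uniform bound on how fast the flow can retreat. In \cite{BW} the bound is obtained by integrating a curvature estimate. That estimate comes from a Liouville theorem for eternal flows, which comes from the classification of self-shrinkers of low entropy in \cite{BWTop}, which in turn rests on \cite{Brendle,CIMW}. S. Wang \cite{SWang} extended the theorem to all dimensions, avoiding the classification by the use of weak flows. He proves a compactness theorem for matching motions, describes the ancient ones of low entropy, shows that a spherical singularity extinguishes the whole flow, and deduces a two-sided clearing out lemma (cf. \cite{BSW}). Both proofs also quote the main results of \cite{BWSharp}.

We replace the speed bound by a choice of scale. Call a point $(\yY,s)$ of the space-time track of a weak flow \emph{terminal} if the track does not meet
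$$
B_{\sqrt s}(\yY)\times(s,2s).
$$
We normalize each flow at what is, up to a factor of two in time, its \emph{first} terminal point. If there were a spike through a point $\pP$, then maximizing $\sqrt t-\eta|\xX-\pP|$ on the nearby part of the track, for a suitable small $\eta$, would lead to a much earlier terminal point. This proves the following statement, whose terms are defined in Section \ref{NotationSec}. We write $\Lambda$ for the infimum of the entropy over all closed surfaces.

\begin{thm}\label{NoSpikeThm}
Let $\Sigma_i$ be closed surfaces with $\lambda[\Sigma_i]\to\Lambda$, and let $\M_i$ be flows of $\Sigma_i$ that converge, for $t>0$, to a flow $\M$. Suppose that no $\M_i$ has a terminal point at a time $t\leq\frac12$. If $\pP_i\in\Sigma_i$ and $\pP_i\to\pP$, then $(\pP,0)$ lies in the closure of the track of $\M$.
\end{thm}

Beyond the general theory of Brakke flows, we use only two facts about self-shrinkers: those that split off a line are planes or cylinders, and the only closed entropy-stable one is the sphere. The equality $\Lambda=\lambda[\Sph^2]$ is not assumed and comes out of the proof. The general theory includes Ilmanen's existence theorem, which \cite{SWang} uses directly and \cite{BW} uses through \cite{BWSharp}. Our analysis of a single terminal point (Lemma \ref{CompactLem} and Proposition \ref{SphereProp}) condenses the treatment of extinction points in \cite{BWSharp,SWang}, and its ideas belong to those papers. What is new is the normalization and the proof of Theorem \ref{NoSpikeThm}, a variant of the familiar point-picking technique. We do not recover the curvature estimate \cite[Theorem 1.2]{BW}, and we treat only surfaces.

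Finally, Theorem \ref{NoSpikeThm} also leads to an improvement of the Bonnesen-style inequality \cite[Theorem 1.3]{BW}, in which the entropy deficit appears to the power $\frac18$.

\begin{thm}\label{RateThm}
There is a constant $K$ so that every closed surface $\Sigma\subset\Real^3$ with $\delta=\lambda[\Sigma]-\lambda[\Sph^2]>0$ satisfies, for some $\rho>0$ and $\yY\in\Real^3$,
$$
\dist_H(\Sigma,\rho\Sph^2+\yY)\leq K\rho\sqrt{\delta\log(2+\delta^{-1})}.
$$
\end{thm}

This refinement does require parabolic estimates. It is proved in the last section and plays no part in the proof of Theorem \ref{MainThm}.

\section{Notation and Background}\label{NotationSec}
We write $B_r(\yY)$ and $\bar B_r(\yY)$ for open and closed balls in $\Real^3$, $\Sph^2=\partial B_1(\OO)$, and $\dist_H$ for the Hausdorff distance. For $t<s$ let
$$
\Phi_{\yY,s}(\xX,t)=\frac{1}{4\pi(s-t)}e^{-\frac{|\xX-\yY|^2}{4(s-t)}}.
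$$
The entropy of a Radon measure $\mu$ is the supremum of $\int\Phi_{\yY,s}(\xX,0)\,d\mu(\xX)$ over $\yY\in\Real^3$ and $s>0$. A \emph{self-shrinker} is a smooth properly embedded surface with $\hH+\frac12\xX^\perp=\OO$. For these $\lambda=F$ \cite[Lemma 7.10]{CM}, and so
$$
\Lambda\leq\lambda[\Sph^2]=F[2\Sph^2]=\frac4e<\frac32<\sqrt{\frac{2\pi}{e}}=F[\sqrt2\,\Sph^1\times\Real].
$$
The two facts about self-shrinkers mentioned above are as follows.
\begin{enumerate}
\item[(S1)] A connected self-shrinker of finite entropy that is invariant under the translations along a line is a plane through $\OO$ or a rotation of $\sqrt2\,\Sph^1\times\Real$ (\cite{AL}; see \cite[Corollary 10.46]{CM}).
\item[(S2)] A closed self-shrinker other than $2\Sph^2$ can be perturbed to a closed surface of strictly smaller entropy \cite[Theorem 0.12]{CM}.
\end{enumerate}

A \emph{flow} is a two-dimensional, unit-regular, integral Brakke flow $\M=\set{\mu_t}$ in $\Real^3$ with $\lambda[\M]=\sup_t\lambda[\mu_t]<\infty$. \emph{Unit-regular} means that each point of Gaussian density one has a space-time neighborhood, extending both backward and forward in time, in which $\M$ is a smooth flow of multiplicity one. Flows are defined for all $t>0$, and tangent flows for all $t\in\Real$; the measures may be zero. The \emph{track} $S(\M)$ is the closure of $\bigcup_t\spt\mu_t\times\set t$ within this range of times. We use four standard facts.

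\smallskip
\noindent(F1) \emph{Existence} (\cite{IlmanenBook,WhiteReg}; see also \cite{Haslhofer}). For each closed surface $\Sigma$ there is a flow that agrees, for small $t$, with the classical mean curvature flow starting from $\Sigma$. We call it a \emph{flow of $\Sigma$} and set $\mu_0=\mathcal H^2\lfloor\Sigma$.

\smallskip
\noindent(F2) \emph{Monotonicity} \cite{Huisken,IlmanenSing,WhiteStrat}. For $t_1<t_2<s$,
$$
\int\Phi_{\yY,s}\,d\mu_{t_2}+\int_{t_1}^{t_2}\!\!\int\left|\hH+\frac{(\xX-\yY)^\perp}{2(s-t)}\right|^2\Phi_{\yY,s}\,d\mu_t\,dt\leq\int\Phi_{\yY,s}\,d\mu_{t_1}.
$$
In particular, a flow of $\Sigma$ has entropy at most $\lambda[\Sigma]$. The Gaussian density $\Theta_\M(\yY,s)=\lim_{t\uparrow s}\int\Phi_{\yY,s}\,d\mu_t$ is at least one on $S(\M)$ and zero elsewhere. If $\int\Phi_{\yY,s}\,d\mu_t$ is constant for $t<s$, then $\M$ is self-similar about $(\yY,s)$ for $t<s$.

\smallskip
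\noindent(F3) \emph{Compactness} (\cite[7.1]{IlmanenBook}, \cite{WhiteReg}, \cite[Section 4]{SW}). A sequence of flows $\M_i$ of bounded entropy has a subsequence that converges to a flow $\M$; in particular, $\mu^i_t\to\mu_t$ for every $t$. Under this convergence the entropy is lower semicontinuous, and $\Theta_\M(X)\geq\limsup\Theta_{\M_i}(X_i)$ whenever $X_i\to X$ in space-time. Near points where $\Theta_\M=1$ the convergence is smooth.

It follows that \emph{the tracks converge}. Namely, each point of $S(\M)$ is a limit of points of $S(\M_i)$, and each subsequential limit of such points that lies in the time range of $\M$ belongs to $S(\M)$.

\smallskip
\noindent(F4) \emph{Tangent flows} (\cite{IlmanenSing,WhiteStrat}, \cite[Lemma 4.1 and Proposition 4.2]{BWSharp}). At each $X\in S(\M)$ there is a tangent flow. If $\lambda[\M]<\frac32$, then for $t<0$ it is $\sqrt{-t}\,\Gamma$ with multiplicity one, where $\Gamma$ is a self-shrinker with $F[\Gamma]=\Theta_\M(X)$. We say that $\Gamma$ \emph{models} $\M$ at $X$.

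The smoothness of $\Gamma$ comes from Allard's theorem \cite{Allard}, because a nonzero stationary integral $2$-cone of entropy less than $\frac32$ is a plane of multiplicity one. Indeed, its link is a geodesic network, and a junction or a multiple arc would have density at least $\frac32$.

\smallskip
We record one consequence of (F2). Suppose $\lambda[\M]\leq\frac32$ and $(\yY,s)\in S(\M)$. If $t<s$ and $d=\dist(\yY,\spt\mu_t)$, then splitting the exponential into two equal factors gives
$$
1\leq\int\Phi_{\yY,s}\,d\mu_t\leq 2\lambda[\M]\,e^{-\frac{d^2}{8(s-t)}}.
$$
Since $8\log3<9$,
\begin{equation}\label{BackEqn}
\dist(\yY,\spt\mu_t)\leq3\sqrt{s-t}.
\end{equation}
For a flow of $\Sigma$ we may take $t=0$, and then also $4\pi s\leq\mathcal H^2(\Sigma)$. So the track of such a flow is bounded.

Finally, to \emph{normalize a flow at} $(\yY,s)$, where $s>0$, is to apply the change of variables
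$$
(\xX,t)\mapsto\left(\frac{\xX-\yY}{\sqrt s},\frac ts\right).
$$
This sends $(\yY,s)$ to $(\OO,1)$, and preserves the entropy and the property of being terminal.

\section{Terminal Points}
The proof of Theorem \ref{NoSpikeThm} uses two preliminary results. The first says that a flow of small entropy can only disappear through a compact singularity.

\begin{lem}\label{CompactLem}
If $\lambda[\M]<\frac32$ and $\Gamma$ models $\M$ at a terminal point, then $\Gamma$ is compact.
\end{lem}
\begin{proof}
Let $\T$ be the corresponding tangent flow. As the point is terminal, $S(\T)\subset\set{t\leq0}$. Suppose there are $\zZ_j\in\Gamma$ with $|\zZ_j|\to\infty$. The points $(\zZ_j/|\zZ_j|,-|\zZ_j|^{-2})$ lie in $S(\T)$, and so $(\zZ,0)\in S(\T)$ for some unit vector $\zZ$. Let $\Gamma'$ model $\T$ at $(\zZ,0)$.

Fix $h\in\Real$. For $t<0$, the flow $\T$ is invariant under the parabolic dilation by $\sigma=1+h/\rho$ about $(\OO,0)$. In coordinates centered at $(\zZ,0)$ and magnified by $\rho$, this dilation reads $(\xX,t)\mapsto(\sigma\xX+h\zZ,\sigma^2t)$. Letting $\rho\to\infty$ gives $\Gamma'+h\zZ=\Gamma'$. By (S1) and the entropy bound, $\Gamma'$ is a plane, so $\Theta_\T(\zZ,0)=1$. By unit-regularity, $S(\T)$ then contains points with $t>0$, a contradiction.
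\end{proof}

The second identifies the flows of least entropy that have a terminal point. Let
$$
P=\set{(\xX,t): t>0,\ |\xX|^2=4(1-t)}.
$$

\begin{prop}\label{SphereProp}
Suppose that $\lambda[\M]\leq\Lambda$ and that $(\OO,1)$ is a terminal point of $\M$. Then $\Lambda=\lambda[\Sph^2]$, the flow is $2\sqrt{1-t}\,\Sph^2$ with multiplicity one for $0<t<1$, and $S(\M)=P$.
\end{prop}
\begin{proof}
Let $\Gamma$ model $\M$ at $(\OO,1)$. By Lemma \ref{CompactLem}, each component of $\Gamma$ is a closed surface of entropy at most $\Lambda$, and so minimizes the entropy among closed surfaces. Hence $\Gamma=2\Sph^2$ by (S2). For $0<t<1$ we then have
$$
\lambda[\Sph^2]=\Theta_\M(\OO,1)\leq\int\Phi_{\OO,1}\,d\mu_t\leq\Lambda\leq\lambda[\Sph^2].
$$
Equality holds throughout. Thus, for $t<1$, the flow is self-similar about $(\OO,1)$ and equals $\sqrt{1-t}\,\Gamma$. Its area tends to zero as $t\uparrow1$, so by (F2) the density vanishes at all times later than $1$.
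\end{proof}

\begin{proof}[Proof of Theorem \ref{NoSpikeThm}]
Suppose not. Then $S(\M)$ misses $Q=\bar B_r(\pP)\times(0,r]$ for some $r>0$. For large $i$ the set $S(\M_i)\cap Q$ is nonempty; let $\tau_i>0$ be the supremum of $t$ on it. As the tracks converge, $\tau_i\to0$. Put $\eta_i=\tau_i^{1/4}$ and consider
$$
f_i(\xX,t)=\sqrt t-\eta_i|\xX-\pP_i|\quad\mbox{on } S(\M_i)\cap Q.
$$
The classical flow of $\Sigma_i$ moves $\pP_i$ with finite speed, so $f_i$ is positive somewhere. The sets $\set{f_i\geq c}$ with $c>0$ are compact, so $f_i$ attains a positive maximum at some $(\xX_i,t_i)$. Positivity gives $|\xX_i-\pP_i|\leq\sqrt{\tau_i}/\eta_i=\eta_i$, and hence $(\xX_i,t_i)\to(\pP,0)$. Maximality and the triangle inequality give
\begin{equation}\label{MaxEqn}
\sqrt t\leq\sqrt{t_i}+\eta_i|\xX-\xX_i|\quad\mbox{on } S(\M_i)\cap Q.
\end{equation}

Let $\hat\M_i$ be $\M_i$ normalized at $(\xX_i,t_i)$, and pass to a subsequential limit $\hat\M$. The images of $Q$ exhaust $\Real^3\times(0,\infty)$, and in them \eqref{MaxEqn} reads $\sqrt t\leq1+\eta_i|\xX|$. So $S(\hat\M)$ contains $(\OO,1)$ and has no point with $t>1$. Since $\lambda[\hat\M]\leq\Lambda$, Proposition \ref{SphereProp} shows that $S(\hat\M)=P$.

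Now let $Z=\bar B_2(\OO)\times[1,3]$. The compact set $S(\hat\M_i)\cap Z$ contains $(\OO,1)$; choose a point $(\yY_i,s_i)$ of it with $s_i$ as large as possible. As $P\cap Z=\set{(\OO,1)}$, we have $(\yY_i,s_i)\to(\OO,1)$. For large $i$, therefore, $B_{\sqrt{s_i}}(\yY_i)\times(s_i,2s_i)\subset Z$, and $(\yY_i,s_i)$ is terminal by the choice of $s_i$. Thus $\M_i$ has a terminal point at time $s_it_i\to0$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{MainSec}
Let $\Sigma_i$ be any closed surfaces with $\frac32>\lambda[\Sigma_i]\to\Lambda$. We show that $\Lambda=\lambda[\Sph^2]$ and that, after translations and dilations, a subsequence converges to $2\Sph^2$ in the Hausdorff distance. This proves the theorem, since counterexamples for a fixed $\epsilon$ and $\delta\to0$ would form such a sequence.

Let $\M_i$ be a flow of $\Sigma_i$. Its track is bounded, so $t$ attains a maximum on it, necessarily at a terminal point. On the other hand, for a short time $\M_i$ is classical, with speed at most some $V_i$. A point of the track at a small time $s$ moves by at most $V_is<\sqrt s$ during $(s,2s)$, and so is not terminal. Hence the infimum $T_i$ of the times of the terminal points is positive and finite.

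Normalize $\M_i$ at a terminal point whose time is less than $2T_i$, translating and dilating $\Sigma_i$ accordingly. Then $(\OO,1)$ is terminal for $\M_i$, and no point with $t\leq\frac12$ is. Pass to a subsequence with $\M_i\to\M$. As the tracks converge, $(\OO,1)$ is terminal for $\M$. Proposition \ref{SphereProp} now gives $\Lambda=\lambda[\Sph^2]$ and $S(\M)=P$.

If $\zZ\in2\Sph^2$ and $0<t<1$, then $(\sqrt{1-t}\,\zZ,t)\in P$ is a limit of points of $S(\M_i)$. By \eqref{BackEqn},
$$
\limsup_{i\to\infty}\dist(\zZ,\Sigma_i)\leq2t+3\sqrt t.
$$
As $t$ is arbitrary, the $1$-Lipschitz functions $\dist(\cdot,\Sigma_i)$ tend to zero on $2\Sph^2$, pointwise and hence uniformly.

Conversely, suppose that infinitely many $\Sigma_i$ contain a point at distance at least $\epsilon>0$ from $2\Sph^2$. They are connected and come arbitrarily close to $2\Sph^2$, so for large $i$ they contain points $\pP_i$ at distance exactly $\epsilon$. A subsequence of these converges to some $\pP\notin2\Sph^2$. Then $(\pP,0)$ is not in the closure of $P$, which contradicts Theorem \ref{NoSpikeThm}. Therefore $\dist_H(\Sigma_i,2\Sph^2)\to0$. \qed

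\section{An Improved Bonnesen-style Inequality}
As in \cite[Section 5]{BW}, we combine the error term in the monotonicity formula, an evolution equation of Smoczyk, and the nondegeneracy of the sphere. The better rate comes from integrating the speed of the rescaled flow over the times between a multiple of $\delta$ and $\frac12$.

\begin{proof}[Proof of Theorem \ref{RateThm}]
Suppose that $\Sigma_i$, with deficit $\delta_i>0$, violates the inequality with $K=i$ for all $\rho$ and $\yY$. A sphere of radius $\rho$ that encloses $\Sigma_i$ is within Hausdorff distance $2\rho$ of it, so $\delta_i\to0$. Choose flows $\M_i=\set{\mu^i_t}$, normalize them and pass to a subsequence as in Section \ref{MainSec}. It suffices to show that, for large $i$,
\begin{equation}\label{GoalEqn}
\dist_H(\Sigma_i,2\Sph^2)\leq C\sqrt{\delta_i\log\delta_i^{-1}}.
\end{equation}
Here and below $C$ denotes constants independent of $i$. Set
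$$
\phi=\hH+\frac{\xX^\perp}{2(1-t)}\quad\mbox{and}\quad E_i(t)=\int|\phi|^2\,d\mu^i_t.
$$
For large $i$ we have $\Sigma_i\subset B_3(\OO)$, so by \eqref{BackEqn} the tracks stay in $B_6(\OO)$ for $t\leq\frac12$. There $\Phi_{\OO,1}$ has a positive lower bound. Lemma \ref{CompactLem} gives $\Theta_{\M_i}(\OO,1)\geq\Lambda=\lambda[\Sph^2]$, and so, by (F2),
\begin{equation}\label{EnergyEqn}
\int_0^{1/2}E_i(t)\,dt\leq C\delta_i.
\end{equation}

\emph{Step 1. There is an $N\geq1$ so that, for large $i$, the flow $\M_i$ is smooth with $|A|^2\leq N/t$ for $t\in[N\delta_i,\frac12]$.}
Otherwise, along a subsequence, there are points $(\xX_i,t_i)\in S(\M_i)$ with $t_i\leq\frac12$ and $t_i/\delta_i\to\infty$ that are singular or satisfy $t_i|A|^2\to\infty$. The $\M_i$ converge smoothly to the shrinking sphere for $0<t<1$, so $t_i\to0$. Normalize $\M_i$ at $(\xX_i,t_i)$ to get flows $\set{\hat\mu^i_t}$. Before normalizing, $|\hH|\leq|\phi|+6$ for $t\leq\frac12$. So \eqref{EnergyEqn} and the entropy bound give, for each $R>0$,
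$$
\int_0^R\!\!\int_{B_R(\OO)}|\hH|^2\,d\hat\mu^i_t\,dt\leq C\frac{\delta_i}{t_i}+CR^3t_i\to0.
$$
By Allard's compactness theorem \cite{Allard}, almost every time slice of a subsequential limit is a stationary integral varifold of entropy less than $\frac32$. If such a varifold is nonzero, then its tangent cone at infinity is a plane of multiplicity one (see (F4)), and by monotonicity so is the varifold itself. The limit flow therefore has density one at $(\OO,1)$. By (F3) the convergence is smooth near this point, a contradiction.

For $t\in[N\delta_i,\frac12]$, let $\Sigma^i_t=\spt\mu^i_t$ and $\Gamma^i_t=(1-t)^{-1/2}\Sigma^i_t$. Put $\tau_i=2N\delta_i$.

\smallskip
\emph{Step 2. $\dist_H(\Sigma_i,\Gamma^i_{\tau_i})\leq C\sqrt{\delta_i}$.}
We have $\dist_H(\Sigma^i_{\tau_i},\Gamma^i_{\tau_i})\leq C\tau_i$, and $\Sigma^i_{\tau_i}$ lies within $3\sqrt{\tau_i}$ of $\Sigma_i$ by \eqref{BackEqn}. So if the claim fails, then along a subsequence there are $\pP_i\in\Sigma_i$ for which
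$$
r_i=\min\set{1,\dist(\pP_i,\Sigma^i_{\tau_i})}
$$
satisfies $\tau_i/r_i^2\to0$. Normalize $\M_i$ at $(\pP_i,r_i^2)$. The new initial surfaces contain $\OO$ and, as $r_i\leq1$, the new flows have no terminal points with $t\leq\frac12$. They miss $B_1(\OO)$ at time $\tau_i/r_i^2$. By \eqref{BackEqn}, the track of any subsequential limit lies in $\set{|\xX|\geq1-3\sqrt t}$. This contradicts Theorem \ref{NoSpikeThm}.

\smallskip
\emph{Step 3. $\dist_H(\Gamma^i_{\tau_i},\Gamma^i_{1/2})\leq C\sqrt{\delta_i\log\delta_i^{-1}}$.}
Let $\nN$ be a unit normal. The function $\psi=(1-t)\,\phi\cdot\nN$ satisfies $(\frac{d}{dt}-\Delta)\psi=|A|^2\psi$ \cite[Proposition 4]{Smoczyk}. By Step 1, $w=t^{-2N}\psi^2$ is a subsolution of the heat equation along $\Sigma^i_t$. The weighted monotonicity formula \cite[Section 1]{EH} then gives $w(\yY,s)\leq\int w\,\Phi_{\yY,s}\,d\mu^i_t$ for $\yY\in\Sigma^i_s$ and $N\delta_i\leq t<s\leq\frac12$. Averaging over $t\in[\frac s2,\frac{3s}4]$, we obtain
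\begin{equation}\label{SupEqn}
m_i(s)^2\leq\frac{C}{s^2}\int_{s/2}^sE_i(t)\,dt\quad\mbox{for } s\in[\tau_i,\tfrac12],\quad\mbox{where } m_i(s)=\max_{\Sigma^i_s}|\phi|.
\end{equation}
By Fubini's theorem and \eqref{EnergyEqn}, $\int_{\tau_i}^{1/2}s\,m_i(s)^2\,ds\leq C\delta_i$. The Cauchy-Schwarz inequality yields
$$
\int_{\tau_i}^{1/2}m_i(s)\,ds\leq\left(C\delta_i\int_{\tau_i}^{1/2}\frac{ds}{s}\right)^{1/2}\leq C\sqrt{\delta_i\log\delta_i^{-1}}.
$$
The claim follows because $\Gamma^i_s$ moves with normal velocity $(1-s)^{-1/2}\phi$.

\smallskip
\emph{Step 4. $\dist_H(\Gamma^i_{1/2},2\Sph^2)\leq C\sqrt{\delta_i}$.}
By (F3), $\Gamma^i_{1/2}$ is the normal graph over $2\Sph^2$ of a function $u_i$, with $u_i\to0$ smoothly. By \eqref{EnergyEqn} and \eqref{SupEqn}, $|\hH+\frac12\xX^\perp|\leq C\sqrt{\delta_i}$ on this graph. The linearization of $(\hH+\frac12\xX^\perp)\cdot\nN$ at $2\Sph^2$ is $\Delta+1$. It is invertible, since the eigenvalues of $-\Delta$ on $2\Sph^2$ are $k(k+1)/4$ for integers $k\geq0$. Hence
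$$
\|u_i\|_{W^{2,2}}\leq C\|(\Delta+1)u_i\|_{L^2}\leq C\sqrt{\delta_i}+o(1)\|u_i\|_{W^{2,2}}.
$$
Absorbing the last term and using the embedding $W^{2,2}\subset C^0$ proves the claim.

\smallskip
Steps 2, 3 and 4 together give \eqref{GoalEqn}.
\end{proof}

\end{document}
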